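\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\DB}{\mathrm{DB}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\cost}{\mathit{cost}}

\title{Monotone Cycle Cover: A 1.85 Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $k$-Cycle Cover problem asks for a partition of a metric space into cycles, each with at least $k$ vertices, of minimum total length. It contains the Traveling Salesman Problem (TSP) and its multiple-depot version. Monotone Cycle Cover (MCC) generalizes it further: every cycle pays a penalty, possibly infinite, that can only decrease when vertices are added to the cycle. This captures all downwards monotone constraints, as well as location-routing with a minimum tour size.

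In the mid-1990s, Goemans and Williamson gave $2$-approximations for both the forest version and the cycle version of downwards monotone problems. For forests, the factor was reduced to $3/2$ by Cou\"etoux and by Davis and Williamson. For cycles, better factors are known in special cases, most recently for multiple depots. To our knowledge, the factor $2$ has not been improved in general, or even for $k$-Cycle Cover with arbitrary $k$.

We give a deterministic polynomial-time $1.85$-approximation for MCC. Part of the proof resembles the analysis of single-edge and multi-edge sets that Ahmadi, Gholami, Hajiaghayi, Jabbarzade, and Mahdavi used for Prize-Collecting Steiner Tree.
\end{abstract}

\section{Introduction}

The metric TSP asks for a shortest cycle through all points of a finite metric space. Doubling a minimum spanning tree gives a $2$-approximation. Christofides~\cite{Chr} and Serdyukov~\cite{Ser} obtained $3/2$ by replacing the second copy of the tree with a matching on its odd-degree vertices. Karlin, Klein, and Oveis Gharan~\cite{KKO} later went slightly below $3/2$.

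Many routing tasks allow several tours, provided that each tour is large enough or visits the right places. The basic example is \emph{$k$-Cycle Cover}, also called lower-capacitated cycle partitioning, in which every cycle must have at least $k$ vertices. For $k=3$ this is the polynomially solvable minimum-weight $2$-factor problem, and for $k>|V|/2$ it is the TSP. Other restrictions on cycle lengths were studied by Manthey~\cite{Man}.

Goemans and Williamson~\cite{GW94,GW95} treated such requirements in a common framework. A function $h:2^V\to\{0,1\}$ is \emph{downwards monotone} if $h(S)=1$ implies $h(S')=1$ for every nonempty $S'\subseteq S$. The task is to partition $V$ into trees, or into cycles, whose vertex sets satisfy $h=0$. Extending work of Imieli\'nska, Kalantari, and Khachiyan~\cite{IKK}, they obtained a $2$-approximation for the forest version. Doubling their forest gives a $2$-approximation for the cycle version. They also applied the method to location-routing.

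The forest version has since been improved. Cou\"etoux~\cite{Cou} gave a $3/2$-approximation for size constraints, and Davis and Williamson~\cite{DW} extended it to all downwards monotone functions; see~\cite{RWY} for a recent simpler analysis. This does not carry over to cycles, because even an optimal forest can be almost as long as an optimal cycle cover. The matching argument also fails. It needs every optimal cycle to contain an even number of odd-degree vertices of the forest, which is automatic only when there is one cycle.

The best understood special case with many cycles is the \emph{multiple-depot TSP}, where each cycle must contain a vertex from a given set of $d$ depots. Here the direct extension of the Christofides--Serdyukov algorithm has ratio $2-1/d$~\cite{XXR}. Ratios $3/2$ and $3/2+\epsilon$ are achievable in time exponential in $d$~\cite{XR,DKM}. Recently, Zhao, Liu, and Xiao~\cite{ZLX} obtained $1+1/\sqrt2$ in polynomial time. Theirs is the closest earlier result to ours, and it remains stronger than ours in that special case. With depots, one known vertex makes a cycle feasible. Under a general constraint, feasibility may depend on all vertices of the cycle together.

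We study a problem that contains all of these cycle problems. An instance of \emph{Monotone Cycle Cover} (MCC) consists of a finite set $V$, a metric $c$ on $V$, and a penalty $\pi(S)\in\mathbb{Q}_{\ge0}\cup\{\infty\}$ for every nonempty $S\subseteq V$. The penalties are given by an oracle and satisfy
\[
\pi(V)<\infty \qquad\text{and}\qquad \pi(S')\ge \pi(S)\ \text{ whenever } S'\subseteq S.
\]
A solution is a collection $\mathcal C$ of cycles whose vertex sets partition $V$. A cycle on one vertex has no edges, and a cycle on two vertices uses their edge twice. The objective is
\[
\text{Minimize}\quad \sum_{C\in\mathcal C} c(C)+\sum_{C\in\mathcal C}\pi(V(C)).
\]
A downwards monotone function $h$ is expressed by setting $\pi(S)=\infty$ if $h(S)=1$ and $\pi(S)=0$ otherwise. Examples are a minimum number of vertices per tour, a minimum load per tour, and one facility of each type per tour. Finite penalties express location-routing with a minimum tour size: let $\pi(S)$ be the cheapest cost of opening a depot in $S$ if $|S|\ge k$, and $\infty$ otherwise.

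We give a $1.85$-approximation for MCC. As far as we know, it is the first constant below $2$ for $k$-Cycle Cover with arbitrary $k$, and hence for downwards monotone cycle covers. Whether $3/2$ is achievable remains open.

\subsection{Contribution Overview}

Our penalty scaling and weighted-average presentation follow the Prize-Collecting Steiner Tree algorithm of Ahmadi, Gholami, Hajiaghayi, Jabbarzade, and Mahdavi~\cite{PCST}, which builds on their work on Prize-Collecting Steiner Forest~\cite{PCSF}. They run a coloring process with penalties divided by a constant $\beta$, and they classify the sets of this process by the number of optimal edges they cut. A set that cuts several edges improves the lower bound. A set that cuts one edge identifies an edge that can be deleted, which benefits a recursive call. A weighted average of the resulting bounds determines the approximation factor.

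We use a similar classification with the roles of the algorithm and the optimum exchanged. Our sets are unions of optimal cycles, and we count how many edges of \emph{our} forest they cut. Multi-edge sets cause no difficulty for the matching. Single-edge sets again point to edges that should be deleted. These edges now belong to our own forest, so a backward pruning pass takes the place of the recursive call.

\paragraph{Coloring.}
We grow a forest in the manner of Goemans and Williamson~\cite{GW95}. A component $S$ is active until the time reaches $\pi(S)/\beta$, and it is dead afterwards. Active components color their edges at rate $1$, and dead components continue at a lower rate $\gamma$. Since $\gamma<1$, our edges into dead components are cheap relative to the time at which we buy them. Since $\gamma>0$, an optimal cycle that visits both active and dead vertices receives extra color, which strengthens the lower bound.

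\paragraph{Pruning.}
We examine the edges in reverse order. An edge is deleted if each of its two sides contained a dead vertex before the edge was bought, or has a small penalty. Reverse deletion is a standard tool for reducing the cost of a forest. We need it mainly to make the subsequent matching cheap.

\paragraph{Parity correction.}
We complete the forest in two ways, by doubling it and by adding a matching. The second solution has ratio $5/3$ up to correction terms, which come from penalties and from single-edge sets. The main step is to count the edges cut by single-edge sets at each time. Removing them splits the union of our forest and the optimum into \emph{blocks}. Because of pruning, every block either comes with a saving or hangs from the rest of the forest by at least two of these edges. The edges form a forest on the blocks, so blocks of the second kind cannot outnumber those of the first. For $\beta=2.2$ and $\gamma=0.4$, a weighted average of the two solutions then costs at most $1.85$ times the optimum.

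Two further ideas come from earlier work. Bounding a matching by a fractional join is due to Wolsey~\cite{Wol}. Mixing the tree with the optimum and then repairing the deficient cuts follows An, Kleinberg, and Shmoys~\cite{AKS} and Seb\H{o}~\cite{Seb}. Linking different optimal cycles by forest edges appears for multiple depots in~\cite{XR,DKM}. We also claim no priority over~\cite{ZLX} for any ingredient that is already useful with depots alone, including the two coloring rates. The new part is the treatment of optimal cycles that have no dead vertex, through pruning and the count of blocks.

\paragraph{Outline.}
Section~\ref{sec:forest} describes coloring and pruning. Section~\ref{sec:alg} presents the full algorithm and its analysis. Section~\ref{sec:need} shows that the guarantee is lost without pruning, and for $\gamma\in\{0,1\}$.

\subsection{Preliminaries}

We work in the complete graph on $V$. Distances are rational, and distinct vertices may be at distance zero. For $U\subseteq V$, let $\delta(U)$ be the set of edges with exactly one endpoint in $U$. Edges of a multigraph are counted with multiplicity. For a multiset $X$ of edges, $\chi^X$ is its multiplicity vector and $c(X)$ is its total length.

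All forests have vertex set $V$, and an isolated vertex counts as a tree. We identify a tree or a cycle with its vertex set when applying $\pi$. For a forest $F$, we write $\pi(F)$ for the sum of the penalties of its trees.

We use the following form of the Edmonds--Johnson description of the $T$-join polyhedron. It is stated for matchings because, in a metric, a minimum $T$-join costs the same as a minimum perfect matching on $T$.

\begin{fact}[\cite{EJ}]\label{fact:join}
Let $T\subseteq V$ have even size. Let $x$ be a nonnegative vector on the edges with $x(\delta(U))\ge1$ for every $U\subseteq V$ such that $|U\cap T|$ is odd. Then a minimum perfect matching on $T$ costs at most $\sum_e c(e)x_e$.
\end{fact}

\section{Coloring and Pruning Algorithm}\label{sec:forest}

The procedure in this section has parameters $\beta\ge1$ and $0\le\gamma\le1$, which we fix in Section~\ref{sec:factor}. It runs in two phases, shown in Algorithm~\ref{alg:forest}.

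The \emph{coloring phase} maintains a time $t$, initially $0$, and a forest $F_0$, initially without edges. A component $S$ of the current forest is \emph{active} if $\pi(S)/\beta>t$ and \emph{dead} otherwise. A vertex has the status of its component. Components only grow and time only increases, so a dead vertex stays dead.

Each vertex $v$ has colored a length $y_v$ of its incident edges. This value starts at $0$. It grows at rate $1$ while $v$ is active and at rate $\gamma$ afterwards. An edge $uv$ is \emph{open} if $u$ and $v$ lie in different components and at least one of them is active. It is \emph{fully colored} if $y_u+y_v=c(uv)$.

Whenever an open edge $e$ is fully colored, we add it to $F_0$, record the current time as $t_e$, and update the statuses. Edges are added one at a time, with ties broken arbitrarily. The phase ends when no component is active. From then on, $F_0$ denotes the final forest of this phase.

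A \emph{seed} is a component at the moment it becomes dead, provided that none of its vertices was dead before. Thus a seed is a singleton that is dead from the start, an active component whose time runs out, or a dead union of two active components. We write $\tau_S$ for the time at which seed $S$ dies, so that $\pi(S)\le\beta\tau_S$.

The \emph{pruning phase} starts with $F=F_0$ and examines the edges in the reverse of the order in which they were added. The \emph{sides} of an edge $e$ are the two trees of the current forest $F-e$ that contain its endpoints. A side $K$ is \emph{safe} if
\begin{itemize}
\item $K$ contains a vertex that was dead just before $e$ was added, or
\item $\pi(K)\le t_e$.
\end{itemize}
We delete $e$ if both sides are safe. From then on, $F$ denotes the final forest, and $P=F_0\setminus F$ is the set of pruned edges.

\begin{algorithm}[ht]
\caption{Coloring and pruning}\label{alg:forest}
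\textbf{Input:} An MCC instance $I=(V,c,\pi)$.\\
\textbf{Output:} A forest $F$ on $V$.
\begin{algorithmic}[1]
\Procedure{Forest}{$I$}
\State $F_0\gets\emptyset$, $t\gets0$, and $y_v\gets0$ for all $v\in V$
\While{some component of $F_0$ is active}
  \If{some open edge $e$ is fully colored}
    \State $F_0\gets F_0+e$ and $t_e\gets t$
  \Else
    \State Advance $t$ and all $y_v$ until an open edge is fully colored or a component dies
  \EndIf
\EndWhile
\State $F\gets F_0$
\For{$e\in F_0$ in reverse order of addition}
  \If{both sides of $e$ are safe}
    \State $F\gets F-e$
  \EndIf
\EndFor
\State \Return $F$
\EndProcedure
\end{algorithmic}
\end{algorithm}

We analyze the procedure one time at a time, and then integrate. Below, $t$ ranges over the positive times of the coloring phase at which no edge is added and no component dies. This excludes finitely many times. For a function $f$ of $t$, we write $\bar f=\int f(t)\,dt$, where the integral is over the coloring phase. The word \emph{component} always refers to the coloring phase at the moment under discussion.

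\begin{definition}\label{def:time}
At time $t$, an edge $e\in F_0$ is \emph{early} if $t_e<t$ and \emph{late} if $t_e>t$. Let $F_t$ consist of $F$ and all early edges of $F_0$. We define:
\begin{itemize}
\item $a(t)$, the number of active components;
\item $g(t)$, the number of seeds $S$ with $\tau_S>t$;
\item $p(t)$, the number of late edges in $P$.
\end{itemize}
The \emph{rate} $r_t(e)$ of an edge is $2$ if it is open with two active endpoints, $1+\gamma$ if it is open with a dead endpoint, and $0$ if it is not open.
\end{definition}

Note that $\bar g=\sum_S\tau_S$ and $\bar p=\sum_{e\in P}t_e$. The next three lemmas are routine properties of the coloring phase, and their proofs are in the appendix.

\begin{lemma}\label{lem:color}
Every edge satisfies $\int r_t(e)\,dt\le c(e)$, with equality if $e\in F_0$. An edge of $F_0$ is open at time $t$ if and only if it is late.
\end{lemma}

\begin{lemma}\label{lem:seed}
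Every tree of $F_0$ contains exactly one seed. At any moment of the coloring phase, the dead vertices of this tree, if there are any, form one component, and that component contains the seed.
\end{lemma}

\begin{lemma}\label{lem:count}
At time $t$, the forest $F$ has exactly $a(t)-g(t)-p(t)$ late edges. Exactly $g(t)+p(t)$ trees of $F_t$ have no dead vertex.
\end{lemma}

We now turn to the pruning phase. First, we bound the penalties of the trees that it leaves.

\begin{lemma}\label{lem:penalty}
We have $\pi(F)\le\beta\bar g+\bar p$.
\end{lemma}
\begin{proof}
Create a token of value $\beta\tau_S$ for every seed $S$, and a token of value $t_e$ for every edge $e$ when it is deleted. Their total value is $\beta\bar g+\bar p$. We maintain that every tree of the current forest holds its own token, whose value is at least the penalty of the tree. Initially, each tree receives the token of its seed $S$. This suffices because its penalty is at most $\pi(S)\le\beta\tau_S$.

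Suppose that $e$ is deleted from a tree $K$, and let $S$ be the seed of the tree of $F_0$ that contains $K$. All edges added before $e$ are still present. By Lemma~\ref{lem:seed}, the vertices of $K$ that were dead just before $e$ was added therefore lie on one side of $e$. If there are any, this side contains $S$, and we let it keep the token of $K$. Otherwise, an arbitrary side keeps the token of $K$. In both cases the other side receives the token of $e$. That side is safe and had no dead vertex just before $e$ was added, so its penalty is at most $t_e$.

It remains to check the side that keeps the old token. By our rule, the token of $S$ stays with the tree containing $S$ for as long as we examine edges added after the death of $S$. There are two cases.
\begin{itemize}
\item Suppose that $K$ contains a vertex that was dead just before $e$ was added. Then $K$ holds the token of $S$, and the side that keeps it contains $S$. The penalty of this side is at most $\beta\tau_S$.
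\item Suppose that $K$ contains no such vertex. Then both sides have penalty at most $t_e$. If $K$ holds the token of an edge, that edge was added after $e$, so the token has value at least $t_e$. If $K$ holds the token of $S$, then $S$ was not yet dead just before $e$ was added, since otherwise $K$ would contain $S$. Hence $\beta\tau_S\ge\tau_S\ge t_e$.\qedhere
\end{itemize}
\end{proof}

The second property describes the edges that survive pruning. Call a nonempty vertex set $K$ \emph{light} at time $t$ if all its vertices are active and $\pi(K)>t$. Every nonempty subset of a light set is light.

\begin{lemma}\label{lem:center}
At time $t$, every tree of $F_t$ contains a component, called its \emph{center}, with the following property. If any late edge is removed from this tree, the part that does not contain the center is light. In particular, a tree of $F_t$ with an active center has no dead vertex.
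\end{lemma}
\begin{proof}
Let $e$ be a late edge of $F_t$. Then $e\in F$, so $e$ had a side $K$ that was not safe when it was examined. No vertex of $K$ was dead just before $e$ was added, and $\pi(K)>t_e>t$. Thus $K$ is light at time $t$.

When $e$ was examined, the current forest contained $F$ and all edges added before $e$. It therefore contained $F_t$. Hence the corresponding side of $e$ in $F_t$ is a subset of $K$ and is light as well. Direct $e$ away from this side.

Now take a tree of $F_t$ and contract its components. We obtain a directed tree whose edges are the late edges. It has a node without an outgoing edge, which we choose as the center. Every subtree attached to the center is light. For any late edge, the part not containing the center lies within one of these subtrees, so it is light too. Finally, all vertices outside the center lie in light sets and are therefore active.
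\end{proof}

For every $t$, we fix such centers. From now on, all late edges of $F$ are directed toward the centers.

\section{The Cycle Cover Algorithm}\label{sec:alg}

Algorithm~\ref{alg:main} builds two solutions from the forest $F$. The solution $\DB$ doubles $F$. The solution $\CH$ adds a minimum perfect matching on the odd-degree vertices of $F$, as in the Christofides--Serdyukov algorithm. Both multigraphs have only even degrees. To \emph{shortcut} such a multigraph, we follow an Euler tour of each of its connected parts and skip repeated vertices.

\begin{algorithm}[ht]
\caption{Monotone Cycle Cover}\label{alg:main}
\textbf{Input:} An MCC instance $I=(V,c,\pi)$.\\
\textbf{Output:} A collection of cycles that partition $V$.
\begin{algorithmic}[1]
\Procedure{Cover}{$I$}
\State $F\gets\textsc{Forest}(I)$
\State Let $\DB$ be obtained by shortcutting two copies of $F$
\State Let $M$ be a minimum perfect matching on the odd-degree vertices of $F$
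\State Let $\CH$ be obtained by shortcutting $F+M$
\State \Return the cheaper of $\DB$ and $\CH$
\EndProcedure
\end{algorithmic}
\end{algorithm}

Shortcutting does not increase length. The vertex set of each resulting cycle is a union of trees of $F$, so its penalty is at most that of any one of these trees. Hence
\begin{equation}\label{eq:basic}
\cost_{\DB}\le 2c(F)+\pi(F),\qquad \cost_{\CH}\le c(F)+c(M)+\pi(F).
\end{equation}

\subsection{Analysis}

Fix an optimal solution $\OPT$. Let $E^*$ be the multiset of its edges, let $c^*=c(E^*)$, and let $\pi^*$ be its total penalty. Thus $\cost_{\OPT}=c^*+\pi^*$. Every cut contains an even number of edges of each optimal cycle.

We first classify sets, edges, and blocks by how the forest meets the optimum. We then derive lower bounds for the optimum and upper bounds for our two solutions in these terms.

\begin{definition}[Single-edge and multi-edge sets]\label{def:single}
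A set $U\subseteq V$ is \emph{closed} if $\delta(U)$ contains no edge of $E^*$, that is, if $U$ is a union of optimal cycles. A closed set $U$ is a \emph{single-edge set} if $|\delta(U)\cap F|=1$, and a \emph{multi-edge set} if $|\delta(U)\cap F|>1$. We define
\[
B=\{e\in F:\ \delta(U)\cap F_0=\{e\}\text{ for some closed set }U\}.
\]
Let $u(t)$ be the number of active components at time $t$ that are closed.
\end{definition}

\begin{definition}[Links and blocks]\label{def:block}
At time $t$, let $H_t$ be the multigraph $F_t+E^*$, in which edges of $F_t$ and of $E^*$ are kept as separate copies. A \emph{link} is a late edge of $F$ that is a bridge of $H_t$. Let $b(t)$ be the number of links with two active endpoints, and let $d(t)$ be the number of links with a dead endpoint.

The \emph{blocks} are the vertex sets of the connected parts of $H_t$ that remain after all links are removed. Table~\ref{tab:blocks} divides the blocks that contain an active vertex into five types. The outgoing links of a block are those directed out of it.
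\end{definition}

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|c|}
\hline
Type & Vertices & Further condition & Number\\
\hline
mixed I & active and dead & an edge of $E^*$ in the block joins the two kinds & $m_1(t)$\\
mixed II & active and dead & no edge of $E^*$ in the block joins the two kinds & $m_2(t)$\\
\hline
central & all active & contains a center & $z(t)$\\
narrow & all active & no center, exactly one outgoing link & $s(t)$\\
wide & all active & no center, at least two outgoing links & $q(t)$\\
\hline
\end{tabular}
\caption{The types of blocks that contain an active vertex.}\label{tab:blocks}
\end{table}

Every block is closed and is a union of components. Since links are bridges of $H_t$, they form a forest whose nodes are the blocks. The table is exhaustive: in a block without a center, the directed path from any component to its center must leave the block, and it can do so only by an outgoing link.

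\begin{lemma}\label{lem:narrow}
If an optimal cycle $C$ lies in a narrow block at time $t$, then $\pi(C)>t$.
\end{lemma}
\begin{proof}
Let $e$ be the only outgoing link of the block. The path from each component of the block to its center leaves the block through $e$. Hence the whole block lies in the part of a tree of $F_t$ that $e$ separates from the center. This part is light by Lemma~\ref{lem:center}, and so is its subset $V(C)$.
\end{proof}

\begin{lemma}\label{lem:mixed}
At time $t$, at least $d(t)+2m_2(t)$ late edges of $F$ have a dead endpoint.
\end{lemma}
\begin{proof}
There are $d(t)$ such edges among the links. We find two more inside each block $Y$ of type mixed II.

Let $D$ be the set of dead vertices in $Y$. An edge of $H_t$ between $D$ and $Y\setminus D$ is not a copy from $E^*$, by the type of $Y$. It is not early either, because early edges lie inside components. So every such edge is a late edge of $F$ with a dead endpoint.

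Since $Y$ is connected without links, one such edge $e$ exists and is not a link. Then $e$ is not a bridge, so it lies on a cycle of $H_t$. This cycle contains no bridge and therefore stays inside $Y$. It must use a second edge between $D$ and $Y\setminus D$.
\end{proof}

The next lemma is the central count. Wide blocks provide no saving of their own, and they do not appear in the bound.

\begin{lemma}\label{lem:links}
At every time $t$, we have $b\le 2(m_1+m_2+g+p)+s+d$.
\end{lemma}
\begin{proof}
The links with two active endpoints form a forest on the blocks of Table~\ref{tab:blocks}. Hence
\[
b\le m_1+m_2+z+s+q.
\]
Every link is outgoing for exactly one block, so
\[
s+2q\le b+d.
\]
Adding twice the first inequality to the second gives
\[
b\le 2(m_1+m_2+z)+s+d.
\]
Each central block contains an active center. By Lemma~\ref{lem:center}, the tree of $F_t$ with this center has no dead vertex. Distinct central blocks give distinct trees, so $z\le g+p$ by Lemma~\ref{lem:count}.
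\end{proof}

We now bound the two parts of the optimal cost from below.

\begin{lemma}\label{lem:optedges}
The length of the optimal solution satisfies $c^*\ge 2\bar a-2\bar u+2\gamma\bar m_1$.
\end{lemma}
\begin{proof}
Fix a time $t$. Every edge leaving an active component is open. Therefore
\[
\sum_{e\in E^*}r_t(e)=\sum_{S\text{ active}}|\delta(S)\cap E^*|+\gamma\cdot\bigl|\{e\in E^*: e\text{ joins an active and a dead vertex}\}\bigr|.
\]
Each of the $a(t)-u(t)$ active components that are not closed contributes at least $2$ to the first term. In a block of type mixed I, some optimal cycle contains both active and dead vertices, so it has at least two edges joining the two kinds. The total is thus at least $2a(t)-2u(t)+2\gamma m_1(t)$. Integrating and applying Lemma~\ref{lem:color} proves the claim.
\end{proof}

\begin{lemma}\label{lem:optpen}
For all $\mu,\nu\ge0$, the penalty of the optimal solution satisfies
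\[
\mu\bar u+\nu\bar s\le\max\Bigl\{\frac{\mu+\nu}{\beta},\,\nu\Bigr\}\cdot\pi^*.
\]
\end{lemma}
\begin{proof}
Fix an ordering of the optimal cycles. At each time, every closed active component charges the first optimal cycle inside it at rate $\mu$. Every narrow block charges the first optimal cycle inside it at rate $\nu$. The total charge is $\mu\bar u+\nu\bar s$. At any time, a cycle $C$ receives at most one charge of each kind, and only if all its vertices are active.

Suppose that $C$ is charged by a component at some time $t_0$. From $t_0$ on, $C$ lies inside a single component, whose penalty is at most $\pi(C)$. Hence $t_0<\pi(C)/\beta$, and the vertices of $C$ are dead from time $\pi(C)/\beta$ on. The total charge to $C$ is then at most $(\mu+\nu)\pi(C)/\beta$.

Otherwise, $C$ is charged only by narrow blocks. By Lemma~\ref{lem:narrow}, this happens only at times $t<\pi(C)$, so its total charge is at most $\nu\pi(C)$. Summing over all optimal cycles completes the proof.
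\end{proof}

Next, we bound the forest and the solution $\DB$.

\begin{lemma}\label{lem:forest}
The length of the forest satisfies
\[
c(F)\le c^*+2\bar u-2\gamma\bar m_1-2(1-\gamma)\bar m_2-2\bar g-2\bar p-(1-\gamma)\bar d.
\]
\end{lemma}
\begin{proof}
A late edge has rate $2$, reduced by $1-\gamma$ if it has a dead endpoint. An early edge has rate $0$. Thus
\begin{align*}
c(F)&=\int\sum_{e\in F}r_t(e)\,dt \tag{Lemma~\ref{lem:color}}\\
&\le 2(\bar a-\bar g-\bar p)-(1-\gamma)(\bar d+2\bar m_2). \tag{Lemmas~\ref{lem:count} and~\ref{lem:mixed}}
\end{align*}
By Lemma~\ref{lem:optedges}, we may replace $2\bar a$ with $c^*+2\bar u-2\gamma\bar m_1$.
\end{proof}

\begin{lemma}\label{lem:DB}
The solution $\DB$ satisfies
\[
\cost_{\DB}\le 2c^*+4\bar u-4\gamma\bar m_1-4(1-\gamma)\bar m_2+(\beta-4)\bar g-3\bar p-2(1-\gamma)\bar d.
\]
\end{lemma}
\begin{proof}
Substitute Lemmas~\ref{lem:penalty} and~\ref{lem:forest} into~\eqref{eq:basic}.
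\end{proof}

For the solution $\CH$, we need to bound the matching. This is where single-edge and multi-edge sets behave differently.

\begin{lemma}\label{lem:matching}
The matching satisfies $c(M)\le\frac13c(F)+\frac13c^*+\frac23c(P\cup B)$.
\end{lemma}
\begin{proof}
Let $T$ be the set of odd-degree vertices of $F$. We apply Fact~\ref{fact:join} to
\[
x=\tfrac13\chi^F+\tfrac13\chi^{E^*}+\tfrac23\chi^{P\cup B}.
\]
Suppose that $|U\cap T|$ is odd. Summing the degrees in $U$ shows that $|\delta(U)\cap F|$ is odd. There are three cases.
\begin{itemize}
\item If $U$ is not closed, it cuts at least one edge of $F$ and at least two edges of $E^*$. Hence $x(\delta(U))\ge\frac13+\frac23$.
\item If $U$ is a multi-edge set, it cuts at least three edges of $F$. Hence $x(\delta(U))\ge3\cdot\frac13$.
\item If $U$ is a single-edge set, let $\delta(U)\cap F=\{e\}$. Either $U$ also cuts an edge of $P$, or $\delta(U)\cap F_0=\{e\}$ and so $e\in B$. Hence $x(\delta(U))\ge\frac13+\frac23$.\qedhere
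\end{itemize}
\end{proof}

\begin{lemma}\label{lem:repair}
We have $c(P\cup B)\le 2\bar s+4\bar m_1+4\bar m_2+4\bar g+6\bar p+(3+\gamma)\bar d$.
\end{lemma}
\begin{proof}
Let $e\in B$ be late at time $t$, and let $U$ be a closed set with $\delta(U)\cap F_0=\{e\}$. Since $F_t\subseteq F_0$, the edge $e$ is the only edge of $H_t$ in $\delta(U)$. So $e$ is a link at time $t$. Lemma~\ref{lem:color} now gives
\[
c(B)\le 2\bar b+(1+\gamma)\bar d\qquad\text{and}\qquad c(P)\le2\bar p.
\]
The claim follows by bounding $\bar b$ with Lemma~\ref{lem:links}.
\end{proof}

\begin{lemma}\label{lem:CH}
The solution $\CH$ satisfies
\[
\cost_{\CH}\le \tfrac53c^*+\tfrac83\bar u+\tfrac43\bar s+\tfrac83(1-\gamma)\bar m_1+\tfrac83\gamma\bar m_2+\beta\bar g+\tfrac73\bar p+\bigl(\tfrac23+2\gamma\bigr)\bar d.
\]
\end{lemma}
\begin{proof}
By~\eqref{eq:basic} and Lemma~\ref{lem:matching}, we have
\[
\cost_{\CH}\le\tfrac43c(F)+\tfrac13c^*+\tfrac23c(P\cup B)+\pi(F).
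\]
Substitute Lemmas~\ref{lem:forest}, \ref{lem:repair}, and~\ref{lem:penalty}, and collect terms.
\end{proof}

\subsection{Finding the Approximation Factor}\label{sec:factor}

Let $w_{\DB},w_{\CH}\ge0$ with $w_{\DB}+w_{\CH}=1$. The returned solution costs at most $w_{\DB}\cost_{\DB}+w_{\CH}\cost_{\CH}$. We want the corresponding average of Lemmas~\ref{lem:DB} and~\ref{lem:CH} to be at most $\alpha(c^*+\pi^*)$.

In this average, $\bar u$ has coefficient $\mu=4w_{\DB}+\frac83w_{\CH}$ and $\bar s$ has coefficient $\nu=\frac43w_{\CH}$. Since $\mu+\nu=4$, Lemma~\ref{lem:optpen} bounds these two terms together by $\max\{4/\beta,\nu\}\cdot\pi^*$. The quantities $\bar m_1$, $\bar m_2$, $\bar g$, $\bar p$, and $\bar d$ are nonnegative. It therefore suffices to satisfy the following system, in which each line is labeled by the term it controls.
\begin{align*}
2w_{\DB}+\tfrac53w_{\CH}&\le\alpha \tag{$c^*$}\\
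\max\{4/\beta,\ \tfrac43w_{\CH}\}&\le\alpha \tag{$\pi^*$}\\
-4\gamma\, w_{\DB}+\tfrac83(1-\gamma)\,w_{\CH}&\le0 \tag{$\bar m_1$}\\
-4(1-\gamma)\,w_{\DB}+\tfrac83\gamma\, w_{\CH}&\le0 \tag{$\bar m_2$}\\
(\beta-4)\,w_{\DB}+\beta\, w_{\CH}&\le0 \tag{$\bar g$}\\
-3w_{\DB}+\tfrac73w_{\CH}&\le0 \tag{$\bar p$}\\
-2(1-\gamma)\,w_{\DB}+\bigl(\tfrac23+2\gamma\bigr)w_{\CH}&\le0 \tag{$\bar d$}
\end{align*}
Choose $\beta=2.2$, $\gamma=0.4$, $w_{\DB}=0.55$, and $w_{\CH}=0.45$. The left-hand sides are then exactly
\[
1.85,\qquad \tfrac{20}{11},\qquad -0.16,\qquad -0.84,\qquad 0,\qquad -0.6,\qquad 0.
\]
As $20/11<1.85$, the system holds with $\alpha=1.85$. This proves our main result.

\begin{theorem}\label{thm:main}
With $\beta=2.2$ and $\gamma=0.4$, Algorithm~\ref{alg:main} returns a solution of cost at most $1.85\cdot\cost_{\OPT}$ on every MCC instance. In particular, it is a $1.85$-approximation for metric $k$-Cycle Cover for every $k$, and for metric cycle covers under any downwards monotone constraint.
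\end{theorem}

It remains to bound the running time.

\begin{theorem}
With these parameters, Algorithm~\ref{alg:main} makes $O(|V|)$ oracle calls and runs in time polynomial in the size of the metric and of the oracle's answers.
\end{theorem}
\begin{proof}
Every addition of an edge and every death reduces the number of active components, so there are at most $|V|$ such events. The next event is found by scanning all edges and components. We query $\pi$ once for each component ever formed, twice for each edge during pruning, and once for each cycle of $\DB$ and $\CH$.

If a vertex $v$ died at time $\sigma$, then $y_v=\sigma+\gamma(t-\sigma)$ at time $t\ge\sigma$. Hence every time at which the clock stops has one of the forms
\[
\frac{\pi(S)}{\beta},\qquad \frac{c(e)}{2},\qquad \frac{c(e)-(1-\gamma)\sigma}{1+\gamma},
\]
where $\sigma$ is $0$ or the time of an earlier event. This linear recurrence has depth at most $|V|$, so all numbers have polynomial length. Finally, minimum perfect matchings and Euler tours can be computed in polynomial time.
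\end{proof}

\section{Necessities in Our Algorithm}\label{sec:need}

Table~\ref{tab:signs} lists the coefficients of Lemmas~\ref{lem:DB} and~\ref{lem:CH} for our parameters. The bound for $\DB$ has leading coefficient $2$, so it gives no improvement by itself. The bound for $\CH$ has leading coefficient $5/3$, but all its other terms are positive. The penalties of the optimum pay for $\bar u$ and $\bar s$. Each of the other five terms is offset by a saving in $\DB$.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}
\hline
 & $c^*$ & $\bar u$ & $\bar s$ & $\bar m_1$ & $\bar m_2$ & $\bar g$ & $\bar p$ & $\bar d$\\
\hline
$\DB$ & $2$ & $4$ & $0$ & $-8/5$ & $-12/5$ & $-9/5$ & $-3$ & $-6/5$\\
\hline
$\CH$ & $5/3$ & $8/3$ & $4/3$ & $8/5$ & $16/15$ & $11/5$ & $7/3$ & $22/15$\\
\hline
\end{tabular}
\caption{Coefficients of the two bounds for $\beta=2.2$ and $\gamma=0.4$.}\label{tab:signs}
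\end{table}

The following examples concern the algorithm itself. In each of them, changing one design choice raises the ratio to $2$ in the limit.

\subsection{Bad example without pruning}

Place $2n$ vertices on a line at unit spacing. Let $\pi(S)=0$ if $|S|\ge2$, and $\pi(S)=\infty$ otherwise. All unit edges become fully colored at time $1/2$. If ties are broken from left to right, each of them is still open when its turn comes, and $F_0$ is the whole path. Without pruning, both solutions are a single cycle of length at least $2(2n-1)$. Pairing consecutive vertices costs only $2n$. The pruning phase recovers exactly this pairing.

\subsection{Bad examples for $\gamma=0$ and $\gamma=1$}

Both examples have $n\ge3$ customers, each with its own depot attached by a pendant edge. Distances are shortest-path distances. A set has penalty $0$ if it contains a depot, and $\infty$ otherwise. Let $\epsilon>0$ be small.

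For $\gamma=0$, put the customers on a path with unit edges, and give the pendant edges length $1/2+\epsilon$. All customers merge at time $1/2$, and the resulting component later attaches to one depot. No edge is pruned, since every edge has a side without a depot. Both solutions contain a cycle through all customers, of length at least $2(n-1)$. Serving each customer from its own depot costs only $n(1+2\epsilon)$.

For $\gamma=1$, put the customers on a cycle with unit edges, and give the pendant edges length $1-\epsilon$. Now $F$ consists of the pendant edges, and so does the minimum perfect matching. Both solutions cost $2n(1-\epsilon)$. Following the cycle with a detour to one depot costs less than $n+2$.

\appendix

\section{Proofs for the Coloring Phase}

\textbf{Lemma~\ref{lem:color}.} Every edge satisfies $\int r_t(e)\,dt\le c(e)$, with equality if $e\in F_0$. An edge of $F_0$ is open at time $t$ if and only if it is late.

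\begin{proof}
During the coloring phase, components never split and dead vertices stay dead. Hence an edge $e=uv$ that is open at some moment was open at all earlier moments. While $e$ is open, $y_u+y_v$ grows at rate $r_t(e)$. So the integral equals the value of $y_u+y_v$ at the moment when $e$ stops being open, or $0$ if $e$ is never open. This value is at most $c(e)$, because time does not advance while an open edge is fully colored. An edge of $F_0$ is open until it is added and is not open afterwards. It is fully colored when it is added, which gives equality.
\end{proof}

\textbf{Lemma~\ref{lem:seed}.} Every tree of $F_0$ contains exactly one seed. At any moment of the coloring phase, the dead vertices of this tree, if there are any, form one component, and that component contains the seed.

\begin{proof}
Every added edge has an active endpoint, so two dead components never merge. Each dead component therefore arises from one seed by absorbing active components, and it contains no other seed. For the same reason, two components that are dead at the same moment end in different trees of $F_0$. All components are dead when the phase ends, so every tree of $F_0$ contains a seed.
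\end{proof}

\textbf{Lemma~\ref{lem:count}.} At time $t$, the forest $F$ has exactly $a(t)-g(t)-p(t)$ late edges. Exactly $g(t)+p(t)$ trees of $F_t$ have no dead vertex.

\begin{proof}
Let $N$ be the number of trees of $F_0$. By Lemma~\ref{lem:seed}, there are $N-g(t)$ dead components at time $t$, and they lie in different trees of $F_0$. Contracting all components turns $F_0$ into a forest with $a(t)+N-g(t)$ nodes and $N$ trees. Its edges are the late edges of $F_0$, so there are $a(t)-g(t)$ of them. Of these, $p(t)$ belong to $P$ and the rest belong to $F$.

The forest $F_t$ is obtained from $F_0$ by deleting the $p(t)$ late edges of $P$. It therefore has $N+p(t)$ trees, and each component lies inside one of them. Exactly $N-g(t)$ of these trees contain a dead component, which leaves $g(t)+p(t)$ trees without a dead vertex.
\end{proof}

\end{document}
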